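\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Pc{\mathcal{P}}
\def\ep{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The speed of a stochastic front\\ between polynomial and exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a branching random walk on $\Z^d$ in which a site holds at most $N$ particles. Its hydrodynamic limit is a non-local Fisher--KPP equation, whose fronts accelerate when the displacements are heavy-tailed. The particle system may nevertheless have a finite speed, and the problem is to find how this speed diverges with $N$. We give an explicit asymptotic equivalent, in every dimension, for all regular tails that are lighter than any power and heavier than any exponential. The rule of one maximal jump per $\log N$ units of time turns out to fail for lognormal tails. For the tails $\exp(-(\log|x|)^p)$ there are infinitely many phase transitions, located at $p=1+1/k$. For polynomial tails, we prove that the rescaled passage times converge, along subsequences, to a one-parameter family of random metrics built from a Poisson process of edges, and we deduce an equivalent of the speed in this case too.
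\end{abstract}

\section{Introduction}
\subsection{Definitions}

\paragraph{The particle system.}
Let $d\ge1$, $N\ge2$ and $L=\log N$. Let $J$ be a symmetric and everywhere positive probability on $\Z^d$. Each site of $\Z^d$ has $N$ places. We call the elements of $\Z^d\times\{1,\dots,N\}$ \emph{vertices}, and identify a vertex with its site when measuring distances. Initially there is one particle, at $o=(0,1)$. Every particle gives birth at rate one. The child is displaced according to $J$ and picks one of the $N$ places of its new site uniformly. It settles there for good if the place is free, and is removed otherwise. This is the simple epidemic of Mollison \cite{Mol} with $N$ individuals per site. The corresponding equation for the density is $\partial_tu=(1-u)\,J*u$.

Equivalently, join any two distinct vertices $(x,i)$ and $(y,j)$ by an edge with an independent exponential weight of rate $J(x-y)/N$. The \emph{duration} of a path is the sum of its weights, and $T(\xi,\xi')$ is the least duration of a path from $\xi$ to $\xi'$. Then $\xi$ is occupied from time $T(o,\xi)$ on.

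We use the following shape theorem \cite{Bjo}. If $T$ is a stationary ergodic random pseudo-metric on $\Z^d$ with finite moments of all orders, then almost surely $T(0,z)=\mu(z)+o(|z|)$, where $\mu$ is the seminorm with $\mu(z)=\lim_n\E T(0,nz)/n=\inf_n\E T(0,nz)/n$ on $\Z^d$. Passage times inside a site have exponential tails, so we get $T(o,\xi)=\mu_N(\xi)+o(|\xi|)$ almost surely. The \emph{speed} in the direction of a unit vector $e$ is $v_N(e)=1/\mu_N(e)$.

\paragraph{The tails.}
We write $\asymp$ for equality up to bounded factors. We assume that $J(z)\asymp e^{-G(|z|)}$ for $z\ne0$, where $G\in C^1([1,\infty))$ satisfies
\[
G(1)=0,\qquad s_0:=G'(1)>2d,\qquad G'(x)\text{ is non-increasing},\qquad xG'(x)\text{ is non-decreasing}.
\]
We consider two cases.
\begin{itemize}
\item[(I)] \emph{Intermediate tails:} $xG'(x)\to\infty$ and $G'(x)\to0$ as $x\to\infty$.
\item[(P)] \emph{Polynomial tails:} $J(z)\sim a|z|^{-d-\alpha}$ with $a>0$ and $\alpha>d$, and $G(x)=(d+\alpha)\log x$.
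\end{itemize}
In case (I), the two monotonicity assumptions are only needed beyond some large $x_0$. Indeed, one can replace $G$ by $x_0G'(x_0)\log x$ on $[1,x_0]$ and add a constant to it on $[x_0,\infty)$. Thus $(\log x)^p$ with $p>1$, $x^\gamma$ with $0<\gamma<1$, $\log x\log\log x$ and $x/\log x$ are all allowed.

\paragraph{The function $\ell$.}
Define $\ell=\ell_N$ by $\ell(\tau)=(e^\tau/N)^{1/d}$ for $0\le\tau\le L$, and then inductively by
\begin{equation}\label{eq:ell}
e^{G(\ell(\tau))}=N\,(1+\tau-L)\,\ell(\tau/2)^{2d},\qquad \tau>L.
\end{equation}
In case (I), set
\begin{equation}\label{eq:vbar}
\bar v_N=\sup_{L\le\tau\le2L}\ \sum_{j\ge0}\frac{\ell(2^j\tau)}{2^j\tau}.
\end{equation}
The supremum is unchanged if it is taken over all $\tau\ge L$.

\paragraph{The limiting metrics.}
In case (P), set
\[
\beta=\alpha-d,\qquad q=\frac{d+\alpha}{2d},\qquad \Delta=\frac1{\log_2q},\qquad t_N=L^{1+\Delta},\qquad c_N=(aNt_N)^{1/\beta},
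\]
and let $\theta_N\in\R/\Z$ be the class of $\Delta\log_2L$. For $\theta\in\R/\Z$, let $h_\theta$ be the piecewise linear interpolation of $t\mapsto\beta^{-1}t^{-1/\Delta}$ at the points $2^{j-\theta}$, $j\in\Z$. Put $\varphi_\theta(\lambda)=h_\theta^{-1}(\log(1/\lambda))$ for $0<\lambda<1$ and $\varphi_\theta(0)=0$. Note that $\varphi_\theta(\lambda)\asymp(\log(1/\lambda))^{-\Delta}$.

Let $\Pc$ be the Poisson process of unoriented weighted edges of $\R^d$ in which the mean number of edges of weight at most $w$ between disjoint sets $A$ and $B$ is $w\int_A\int_B|x-y|^{-d-\alpha}\,\dd x\,\dd y$. An \emph{itinerary} is a finite sequence of consecutive moves. A move either follows an edge of $\Pc$ and costs its weight, or is a \emph{step} from a point $x$ to a point $y$ and costs $\varphi_\theta(|x-y|)$. Let $D_\theta^{K,\lambda}(x,y)$ be the infimum of the costs of the itineraries from $x$ to $y$ in $Q_K=[-K,K]^d$ whose steps have length at most $\lambda$. We define $D_\theta$ by the monotone limits
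\[
D_\theta(x,y)=\lim_{K\to\infty}\ \lim_{\lambda\to0}D_\theta^{K,\lambda}(x,y).
\]
A route thus pays the weights of its edges, plus a Hausdorff-type measure of the set of points it visits.

\subsection{Statements of the results}

We begin with the scaling limit for polynomial tails. For $x,y\in\R^d$, write
\[
D_N(x,y)=t_N^{-1}\,T\big((\lfloor c_Nx\rfloor,1),(\lfloor c_Ny\rfloor,1)\big).
\]

\begin{theorem}\label{th:convergence}
Assume {\rm(P)}. For every $\theta$, almost surely $D_\theta$ is a continuous metric on $\R^d$. If $N\to\infty$ along a sequence such that $\theta_N\to\theta$, then $D_N$ converges in law to $D_\theta$ for the topology of locally uniform convergence. Distinct values of $\theta\in\R/\Z$ give distinct laws.
\end{theorem}

Our main result gives the speed. It shows in particular that the limit shape is asymptotically a Euclidean ball.

\begin{theorem}\label{th:main}
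The following hold as $N\to\infty$, uniformly in the unit vector $e$.
\begin{itemize}
\item Case {\rm(I)}: $v_N(e)\sim\bar v_N$, with $\bar v_N$ given by \eqref{eq:vbar}.
\item Case {\rm(P)}, $\alpha>d+1$: the limit $\rho(\theta)=\lim_{|x|\to\infty}|x|/D_\theta(0,x)$ exists almost surely. It is deterministic, positive, finite and continuous in $\theta$, and $v_N(e)\sim\rho(\theta_N)\,c_N/t_N$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:examples}
If $J(z)\asymp\exp(-|z|^\gamma)$ with $0<\gamma<1$, then $v_N(e)\sim L^{1/\gamma-1}$.

If $J(z)\asymp\exp(-(\log|z|)^p)$ with $p>1$, let $y_N$ be the positive root of $y^p=L+2dy$ and let $k=\lfloor1/(p-1)\rfloor$. Then
\[
v_N(e)\sim\frac{e^{y_N}}{2^kL}\times
\begin{cases}
1&\text{if }1/(p-1)\text{ is not an integer},\\[1mm]
\displaystyle\max_{0\le u\le1}\frac{1+\exp\big(-(2d/p)^k(1-u^{1/p})\big)}{1+u}&\text{if }p=1+1/k.
\end{cases}
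\]
\end{corollary}

For the lognormal tail $p=2$, this reads
\[
v_N(e)\sim\frac{e^{\sqrt{\log N}}}{\log N}\ \max_{0\le u\le1}\frac{e^d+e^{d\sqrt u}}{2(1+u)}.
\]
In case (I) the same equivalents hold for other local selection rules, for instance when a child is removed only if its site is full; see Remark~\ref{rem:rules}.

\subsection{Heuristics and proof strategy}

One should think of $N\ell(\tau)^d$ as the number of particles at time $\tau$. It equals $e^\tau$ until the first sites fill up, at time $L$. After that, two vertices are joined in time $\tau$ if a single jump links the sets which they reach in time $\tau/2$. At distance $x$, the mean number of such jumps is roughly $N\tau\,\ell(\tau/2)^{2d}e^{-G(x)}$, which leads to \eqref{eq:ell}.

Repeating this construction inside each half gives a path whose jumps are arranged like the marks on a ruler. For each $j$, it makes one jump of length $\ell(2^j\tau)$ per $2^j\tau$ units of time. In case (I), shortening a jump by a factor $1-\eta$ makes it far more likely, so that the relevant jumps can all be aligned at no cost. This explains \eqref{eq:vbar}. Among the relevant lengths $\ell(2^j\tau)$, all but at most one are either negligible or close to a common value $c_N$. A phase transition occurs whenever one more doubling is needed to reach $c_N$. In case (P), the number of doublings is about $\Delta\log_2L$. The longest jumps remain random and form $\Pc$, while the many delays of order $L$ add up to the cost $\varphi_\theta$.

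The difficulty is to show that no path does better. The basic estimate is a sharp bound on the mean population (Proposition~\ref{prop:volume}). In case (I) it yields one linear constraint for each block of consecutive long jumps of a path, and we solve the resulting optimisation problem by convexity (Lemma~\ref{lem:split}). In case (P) we show that a path cannot be exceptionally fast on a long chain of nested scales (Lemma~\ref{lem:bad}). A renormalisation argument then allows us to let time go to infinity before $N$.

\subsection{Discussion}

For light tails, Brunet and Derrida \cite{BD} predicted that a finite population slows a front by an amount of order $(\log N)^{-2}$. This was proved in \cite{BG} for the $N$-particle branching random walk ($N$-BRW), where the total population is fixed, and in \cite{MMQ} for the noisy Fisher--KPP equation, where the local density is bounded. The two kinds of model behave alike.

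For heavy tails the deterministic fronts accelerate \cite{Mol,Gar,CR}, so that the finite population determines the speed at leading order. B\'erard and Maillard \cite{BM} found the scaling limit and the speed of the $N$-BRW with polynomial tails; its genealogy was then described in \cite{PRT}. They pointed to the link with non-local reaction-diffusion equations and asked what lies between polynomial and exponential tails. We answer this question for the spatial particle system behind such an equation, rather than for the $N$-BRW.

The mechanism of \cite{BM} suggests that a front advances, in a time of order $\log N$, by the largest of about $N$ jumps. Our results delimit the validity of this rule for the spatial system.
\begin{itemize}
\item For stretched exponential tails, and for $p>2$ in Corollary~\ref{cor:examples}, the speed is equivalent to the largest of $N$ jumps divided by $\log N$.
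\item For $p=2$ the speed is larger than this by a constant factor, and for $p<2$ by a factor $\exp((d/p+o(1))L^{2/p-1})$.
\item For polynomial tails the power of $N$ is $1/(\alpha-d)$, whereas it is $1/\alpha$ in \cite{BM}.
\end{itemize}

The rigorous results on spatial systems that we build on concern a fixed density. Mollison \cite{Mol} showed that for $d=1$ the speed is finite when $J$ has a finite variance. Chatterjee and Dey \cite{CD} found the growth regimes for $N=1$ in all dimensions: growth is linear for $\alpha>d+1$ and superlinear for $\alpha<d+1$. See also \cite{BDKT,CD2}. The dependence on $N$ has been studied through a cut-off equation \cite{BH} and by simulation \cite{JS}.

Several ingredients of our proofs have earlier sources. The recursion \eqref{eq:ell} is a form of the iterative scaling argument of Hallatschek and Fisher \cite{HF}, with an initial condition suited to large $N$. Binary hierarchies of edges go back to Biskup \cite{Bis}, and convolution inequalities for the mean volume were used in \cite{Tra,CD}. Oscillations caused by dyadic hierarchies were found by Biskup and Krieger \cite{BK} in long-range percolation, in the range corresponding to $\alpha<d$. Lemma~\ref{lem:renorm} adapts an argument of Berger \cite{Ber}.

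We do not determine whether the function $\rho$ is non-constant, and we do not treat models in which settled particles die.

\subsection{Organisation of the paper}

Section~\ref{sec:ell} collects properties of $\ell$. Section~\ref{sec:bounds} gives bounds on passage times which are valid in both cases. Section~\ref{sec:inter} deals with intermediate tails and Section~\ref{sec:poly} with polynomial tails; neither uses the other. The results stated above are proved in Section~\ref{sec:proofs}.

All estimates are meant for large $N$. Positive constants $c,C$ may depend on the kernel and on parameters fixed before $N$, but the constant in $O(\eta)$ depends on the kernel only.

\section{Properties of the function $\ell$}\label{sec:ell}

\begin{lemma}\label{lem:concave}
The function $y=\log\ell$ is continuous, increasing and concave on $[0,\infty)$.
\end{lemma}
\begin{proof}
The function $H(y)=G(e^y)$ is convex and increasing, and
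\[
y(\tau)=H^{-1}\big(L+\log(1+\tau-L)+2d\,y(\tau/2)\big),\qquad\tau\ge L.
\]
So if $y$ has the stated properties on $[0,\tau_0]$, it has them on $[L,2\tau_0]$. At $L$, its left derivative is $1/d$ and its right derivative is $2/s_0<1/d$. The lemma follows by induction.
\end{proof}

In case (I), define the scales
\[
t_N=\inf\{\tau\ge L:\ell(2\tau)\le4\ell(\tau)\},\qquad c_N=\ell(2t_N).
\]
In both cases, set
\[
\ep_N=L/t_N,\qquad r(t)=\ell(tt_N)/c_N,\qquad\delta(t)=-\log r(t),\qquad S(\lambda)=G(c_N)-G(\lambda c_N).
\]
The function $S$ is decreasing, with
\begin{equation}\label{eq:S}
S(\lambda)-S(\lambda')\ge s_0\log(\lambda'/\lambda),\qquad 1/c_N\le\lambda\le\lambda'.
\end{equation}
In case (I), $s_0$ can be replaced here by a quantity which tends to infinity with $\lambda c_N$.

\begin{lemma}\label{lem:ell}
Fix $M\ge2$ and $\eta\in(0,1]$.
\begin{enumerate}
\item[(a)] $\log(1/\ep_N)=o(\log\ell(2L))$, $\log c_N=O(L)$, $r(M)\le C$ and $Nt_Nc_N^{2d}\asymp e^{G(c_N)}$.
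\item[(b)] $e^{S(r(t))}\asymp t^{-1}r(t/2)^{-2d}$ for $t\ge(1+\eta)\ep_N$.
\item[(c)] $r(u)\le C(u/t)^2r(t)$ for $\ep_N\le u\le t\le M$.
\item[(d)] There is $A\ge8$, depending only on the kernel, such that $\delta(Au/2)\le\delta(2u)/8+C$ for $\ep_N\le u\le M$.
\item[(e)] In case {\rm(I)}: $\log c_N=o(L)$, $L=o(c_N)$, $r(1)=1/4$, $r(2)=1$, and $r(2^j)\le(1+o(1))^j$ uniformly in $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, (b) follows from \eqref{eq:ell} and the last part of (a).

\emph{Case (I).} Let $\sigma_N$ be the value of $xG'(x)$ at $x=\ell(3L/2)$. Since $G(\ell(3L/2))\ge L/2$, we have $\sigma_N\to\infty$. With $g(\tau)=y(2\tau)-y(\tau)$, equation \eqref{eq:ell} gives
\begin{equation}\label{eq:g}
\sigma_N\,g(2\tau)\le2d\,g(\tau)+\log3,\qquad\tau\ge L.
\end{equation}
Hence $g(2^jL)\le2^{-j}g(L)+1$, where $g(L)=\log\ell(2L)$. It follows that $t_N\le CL\log\ell(2L)$ and $\log c_N\le C\log\ell(2L)$. As $G(\ell(2L))\sim L$, we have $\log\ell(2L)=o(L)$ and $L=o(\ell(2L))$. By continuity $g(t_N)=\log4$, so \eqref{eq:g} gives $g(2^jt_N)=o(1)$ uniformly in $j\ge1$. This proves (a) and (e). Part (c) holds because $r$ is increasing and $r(2u)\ge4r(u)$ for $\ep_N\le u\le1$. For such $u$, parts (b) and (c) give
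\[
\sigma_N\delta(2u)\le S(r(2u))\le2d\,\delta(u)+\log(1/u)+C\le C(\delta(u)+1),
\]
while $\delta(2u)\le0$ for $u\ge1$. This proves (d) with $A=8$.

\emph{Case (P).} Let $h$ be equal to $h_{\theta_N}$ on $[\ep_N/2,\infty)$ and affine on $[0,\ep_N]$. Then $h$ is convex, $h(\ep_N)=L/\beta$, and $h(t/2)=qh(t)$ for $t\ge\ep_N$. The function $y^0(\tau)=L/\beta-h(\tau/t_N)$ equals $y$ on $[0,L]$ and solves $(d+\alpha)y^0(\tau)=L+2d\,y^0(\tau/2)$ for $\tau\ge L$. Therefore, for $\tau\ge L$,
\[
y(\tau)-y^0(\tau)=\sum_{j\ge0:\,2^{-j}\tau>L}\frac{\log(1+2^{-j}\tau-L)}{(d+\alpha)q^j}=\frac{\log\tau}\beta+O\big(1+(L/\tau)^{1/\Delta}\log L\big).
\]
In other words,
\begin{equation}\label{eq:deltah}
\delta(t)=(1+O(L^{-1}\log L))\,h(t)+\beta^{-1}\log(1/t)+O(1),\qquad t\ge\ep_N,
\end{equation}
and $\delta(t)=h(t)+O(\log L)$ for $t\le\ep_N$. Since $h(t)\asymp t^{-1/\Delta}$ for $t\ge\ep_N$, we get $\delta(u)-\delta(2u)\ge\log4$ for $\ep_N\le u\le c$, which gives (c). We also get (d), with $A=2^{j+2}$ and $q^j\ge16$. Part (a) is immediate.
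\end{proof}

\section{Bounds on passage times}\label{sec:bounds}

From now on, unless stated otherwise, \emph{lengths are measured in units of $c_N$ and times in units of $t_N$}. We write $D_N=T/t_N$ also for pairs of vertices. Paths are self-avoiding, and the length of a path is the sum of the Euclidean lengths of its edges. Each vertex is given the \emph{mass} $m_N=1/(Nc_N^d)$.

Let $m_N\Lambda(\lambda)$ be the total rate of the edges at $o$ which are longer than $\lambda$. We have $\sum_{|z|>x}J(z)\le Cx^de^{-G(x)}$ for $x\ge1$, so Lemma~\ref{lem:ell}(a) gives
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)\le C\lambda^de^{S(\lambda)},\qquad\lambda\ge1/c_N.
\end{equation}
Conversely, take two sets of at least two vertices each, of masses $m$ and $m'$, all of whose mutual distances are at most $\lambda\ge1/c_N$. The total rate of the edges between them is at least
\begin{equation}\label{eq:rate}
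c\,mm'e^{S(\lambda)}.
\end{equation}

\subsection{Upper bound}

The first lemma describes the growth of a new colony. It is stated in the original units.

\begin{lemma}\label{lem:local}
For every $\eta>0$ there are $R$ and $\chi\in(0,1)$ with the following property. Let $X(\tau)$ be the first time at which at least $\chi e^\tau$ vertices within distance $R$ of $o$ are occupied. Then, uniformly in $\tau\in[L/2,L]$,
\[
\E e^{J(0)X(\tau)/4}\le eN\qquad\text{and}\qquad\E\big(X(\tau)-(1+\eta)\tau\big)_+=o(L).
\]
\end{lemma}
\begin{proof}
The variable $X(\tau)$ is at most the time needed to fill the site $0$ using its own edges. This is a sum of independent exponential variables with rates $J(0)k(N-k)/N\ge J(0)/2$, $1\le k<N$. The first bound follows from $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$ and $\sum_kN/(k(N-k))\le2(1+L)$.

As long as the ball of radius $R$ holds fewer than $\chi N$ particles, the process in this ball dominates a multitype Yule process with birth rates $(1-\chi)J(x-y)$. Testing this symmetric matrix on the constant vector shows that its top eigenvalue $\omega$ exceeds $1/(1+\eta)$ if $\chi$ is small and $R$ is large. The size of the Yule process at time $\tau$, divided by $e^{\omega\tau}$, has an almost surely positive limit \cite[Section V.7]{AN}. Hence $\P(X(\tau)>(1+\eta)\tau)\to0$ uniformly. By the first bound, $X(\tau)/L$ is uniformly integrable, and the second bound follows.
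\end{proof}

\begin{proposition}\label{prop:upper}
Fix $\eta\in(0,1/4)$, $M\ge1$ and $n\ge2$. There is $\kappa_0>0$ such that the following holds with $\kappa(t)=\kappa_0t^{n/(s_0-2d)}$. If $\ep_N\le t\le M$ and $|\xi-\xi'|\le\kappa(t)r(t)$, then, on an enlarged probability space, $D_N(\xi,\xi')\le W+Y$ for non-negative variables satisfying, uniformly in $t,\xi,\xi'$ and $x\ge0$,
\[
\E e^{W/(\eta t^{n+1})}\le2,\qquad\E\big(Y-(1+5\eta)t\big)_+=o(t),\qquad\P\big(Y>Ct(1+x/L)\big)\le e^{-x}.
\]
In case {\rm(I)}, if $t$ is bounded away from $0$, it suffices that $|\xi-\xi'|\le(1-\eta)r(t)$.
\end{proposition}
\begin{proof}
Write $u_j=2^{-j}t$. After increasing $t$ by a factor at most $1+\eta$, we may assume that $u_k\in[(1+\eta)\ep_N,2\ep_N]$ for some $k\ge0$. By concavity, $\log\ell((1+\eta)L)\ge\eta\log\ell(2L)$. So Lemma~\ref{lem:ell}(a) shows that $c_N\kappa(u_j)r(u_j)\to\infty$ uniformly in $j\le k$. We take $\kappa_0$ so small that $\kappa(2M)\le\eta/4$.

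Represent the weight of each edge as a minimum of independent exponential variables, one for each of several \emph{layers}. The main layer carries a fraction $1-\eta$ of the rate, and layer $j\ge0$ carries a fraction $\eta2^{-j-1}$.

At stage $j$ we have $2^j$ pairs of vertices to connect, each at distance at most $\kappa(u_j)r(u_j)$. We start from the pair $(\xi,\xi')$. If $j<k$, surround the two vertices of a pair by balls of radius $\kappa(u_{j+1})r(u_{j+1})$, and select the lightest edge of layer $j$ between the balls. This leaves two pairs for stage $j+1$. If $j=k$, let the two vertices grow in the main layer until the times given by Lemma~\ref{lem:local}, with $\tau=u_kt_N/2$. This produces two sets of mass at least $\chi r(u_k/2)^d$, within distance $R/c_N$ of the two vertices. Select the lightest edge of layer $k$ between these sets.

Let $W$ be the total weight of the selected edges, and $Y$ the sum of the $2^{k+1}$ growth times. Then $D_N(\xi,\xi')\le W+Y$. The starting points of the growths are independent of the main layer. So Lemma~\ref{lem:local} gives the first bound on $Y$, and also the second one, by Jensen's inequality applied to the average of the growth times.

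The two sets of a pair at stage $j$ are independent of layer $j$, and their mutual distances are at most $3\kappa(u_j)r(u_j)$. By \eqref{eq:rate}, \eqref{eq:S} and Lemma~\ref{lem:ell}(b), the selected weight is conditionally exponential with rate at least
\[
c2^{-j}\kappa(u_j)^{2d}r(u_j/2)^{2d}e^{S(3\kappa(u_j)r(u_j))}\ge c2^{-j}u_j^{-1}\kappa(u_j)^{2d-s_0},
\]
where $c$ does not depend on $\kappa_0$. The inverses of these lower bounds, summed over all selected edges, give at most $C\kappa_0^{s_0-2d}\sum_j4^ju_j^{n+1}\le C\kappa_0^{s_0-2d}t^{n+1}$. By Jensen's inequality, a sum $W$ of arbitrarily dependent exponential variables satisfies $\E e^{W/(2\E W)}\le2$. The bound on $W$ follows for small $\kappa_0$.

For the last statement, only stage $0$ changes. The mutual distances are now at most $(1-\eta/2)r(t)$. In case (I), $S((1-\eta/2)r(t))-S(r(t))\to\infty$, so the rate at stage $0$ tends to infinity.
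\end{proof}

\subsection{Lower bound}

Let $V(t)$ be the mean mass occupied at time $t$. For $\psi\ge0$, the sum of $\exp(\sum_{e\in\pi}\psi(c_N|e|))$ over the paths $\pi$ from $o$ of duration at most $t$ has mean at most
\begin{equation}\label{eq:meanfield}
\exp\Big(tt_N\sum_zJ(z)e^{\psi(|z|)}\Big).
\end{equation}
This follows by bounding the density of each weight by its rate. In particular $V$ is finite and continuous, and $V(t)\le m_Ne^{tt_N}=r(t)^d$ for $t\le\ep_N$. Set
\[
\Gamma(\pi)=\sum_{e\in\pi}\big(1+G(c_N|e|\vee1)\big).
\]
Since $s_0>2d$, we can take $\psi(x)=(1+G(x\vee1))/2$ in \eqref{eq:meanfield}. So there is $C_1$ such that, for all $t\ge\ep_N$,
\begin{equation}\label{eq:Gamma}
\E\,\#\{\text{paths $\pi$ from $o$ of duration at most $t$}:\Gamma(\pi)>C_1tt_N\}\le m_N/N.
\end{equation}

We use the van den Berg--Kesten inequality \cite{vdBK} in the following form. Consider $n$ families of paths. Membership of a path may depend on its own weights, provided that it is preserved when they decrease. Then the probability of finding edge-disjoint paths, one in each family, with total duration at most $t$ does not decrease if the families are given independent copies of the weights. (Make the copies independent one edge at a time. Given the other weights, the event asks that for some $i$ the $i$-th copy lie in a certain initial interval, and this is least likely when the copies coincide.)

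Summing over the positions of the long edges, we obtain two bounds, in which $*$ is the convolution of functions on $\R_+$. First, the endpoints of the paths from $o$ of duration at most $t$ having at least $m$ edges longer than $\lambda$ form a set of mean mass at most
\begin{equation}\label{eq:count1}
\Lambda(\lambda)^m\,V^{*(m+1)}(t).
\end{equation}
Second, for $K,m\ge1$, the probability that some path in $Q_K$ of duration at most $t$ has at least $m+1$ edges longer than $\lambda$ is at most
\begin{equation}\label{eq:count2}
CK^d\Lambda(\lambda)^{m+1}\,(1*1*V^{*m})(t).
\end{equation}
For \eqref{eq:count2}, one discards the parts of the path before the first and after the last of these edges.

For $t\ge\ep_N$ and $b\ge1$, call a path $\pi$ \emph{$(t,b)$-tame} if $\Gamma(\pi)\le C_1tt_N$ and, for every integer $1\le m\le t/\ep_N$, at most $m$ of its edges are longer than $b\,r(At/m)$.

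\begin{lemma}\label{lem:tame}
Let $\eta\in(0,1]$ and let $\lambda$ satisfy $G(\lambda c_N)\ge\eta L$. In a $(t,b)$-tame path, the edges of length at most $\lambda$ have total length at most
\[
\lambda+C\sum_{1\le m\le t/\ep_N}\min\big(\lambda,\,b\,r(At/m)\big),
\]
where $C$ depends only on $\eta$ and the kernel.
\end{lemma}
\begin{proof}
Denote the $m$-th term of the sum by $\lambda_m$, and let $m_*=\lfloor t/\ep_N\rfloor$. The $(m+1)$-th longest of the edges in question has length at most $\lambda_m$. It remains to bound the total length of the edges not longer than $\lambda_{m_*}$. By concavity of $G$,
\begin{equation}\label{eq:chord}
x\le1+\frac{x'}{G(x')}G(x\vee1)\quad\text{and}\quad1\le\frac{s_0x'}{G(x')},\qquad0\le x\le x',\ x'>1.
\end{equation}
Take $x'=\lambda_{m_*}c_N$. Then $G(x')\ge\eta L$, because $G(\ell(2L))\ge L$. So these edges contribute at most $C\lambda_{m_*}\Gamma(\pi)/L\le Cm_*\lambda_{m_*}\le C\sum_m\lambda_m$.
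\end{proof}

\begin{proposition}\label{prop:volume}
Fix $M\ge1$ and $\eta\in(0,1]$.
\begin{enumerate}
\item[(a)] There is $B$ such that $V(t)\le B\,r((1+\eta)t)^d$ for all $t\le M$.
\item[(b)] There are $b_0$ and $C$ such that, for $b\ge b_0$, $K\ge1$ and $\ep_N\le t\le M$, the probability that some path in $Q_K$ of duration at most $t$ is not $(t,b)$-tame is at most $CK^d\big(b^{-d}r(2t)^{d/2}+1/N\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The constants in this proof do not depend on $b$, nor on $B$ in part (a). By \eqref{eq:Lambda}, \eqref{eq:S} and Lemma~\ref{lem:ell}(b),
\begin{equation}\label{eq:long1}
t\Lambda(b\,r(t))\le Cb^{d-s_0}r(t)^dr(t/2)^{-2d},\qquad t\ge(1+\eta)\ep_N.
\end{equation}
With Lemma~\ref{lem:ell}(a) and (d), this gives
\begin{equation}\label{eq:long2}
u\Lambda(b\,r(Au))\le Cb^{d-s_0}r(2u)^{-d/4},\qquad\ep_N\le u\le M.
\end{equation}

(a) Write $\tilde r(t)=r((1+\eta)t)$ and let $B>1$. If the bound fails, there is a first $t\in(\ep_N,M]$ with $V(t)=B\tilde r(t)^d$. By Lemma~\ref{lem:concave}, we then have
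\begin{equation}\label{eq:conv}
V^{*m}(t')\le\frac{(t')^{m-1}}{(m-1)!}\big(B\tilde r(t/m)^d\big)^m,\qquad t'\le t,\ m\ge1.
\end{equation}
We divide the paths from $o$ of duration at most $t$ into four classes, and bound the mean mass of the endpoints in each class.
\begin{itemize}
\item Paths with an edge longer than $b\tilde r(t)$. By \eqref{eq:count1}, \eqref{eq:long1} and \eqref{eq:conv}, the mass is at most $Cb^{d-s_0}B^2\tilde r(t)^d$.
\item Paths with at least $m+1$ edges longer than $b\,r(Au)$, where $u=t/m\ge\ep_N$. We use $t^{m+1}/(m+1)!\le(eu)^{m+1}$ and \eqref{eq:long2}. For a given $m\ge1$, the mass is at most
\[
B\tilde r(t)^d\big(eu\Lambda(b\,r(Au))\,B\,r(2u)^d\big)^{m+1}\le B\tilde r(t)^d\big(Cb^{d-s_0}B\big)^{m+1}.
\]
\item Paths with $\Gamma>C_1tt_N$. By \eqref{eq:Gamma}, the mass is at most $m_N\le\tilde r(t)^d$.
\item The remaining paths. They are tame, and $G(c_N\tilde r(t))\ge G(\ell((1+\eta)L))\ge\eta L$. By Lemmas~\ref{lem:tame} and~\ref{lem:ell}(c), their length is at most $Cb\tilde r(t)$. So the mass is at most $C_2b^d\tilde r(t)^d$.
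\end{itemize}
Take $B=4(1+C_2)b^d$. Since $s_0>2d$, we have $b^{d-s_0}B\to0$ as $b\to\infty$. For large $b$ the total is thus less than $B\tilde r(t)^d$, a contradiction.

(b) By (a), the bound \eqref{eq:conv} holds for all $t\le M$. By \eqref{eq:count2} and \eqref{eq:long2}, the condition of index $m$ fails with probability at most
\[
CK^d(Cb^{-d})^{m+1}r(2t/m)^{dm-d(m+1)/4}\le K^d(Cb^{-d})^{m+1}r(2t)^{d/2}.
\]
Sum over $m$, and use \eqref{eq:Gamma} for the condition on $\Gamma$.
\end{proof}

\section{Paths in the case of intermediate tails}\label{sec:inter}

In this section we assume (I). In the rescaled units, $\bar v_N$ becomes
\[
\bar v=\sup_{t\ge\ep_N}\sum_{j\ge0}\frac{r(2^jt)}{2^jt}.
\]
Taking $t=2$ gives $\bar v\ge1$, and Lemma~\ref{lem:ell}(c) and (e) give $\bar v\le C$. We will show that no path is appreciably faster than $\bar v$. The deterministic part of the argument is the following lemma.

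\begin{lemma}\label{lem:split}
Let $x_1,\dots,x_n$ and $a_1,\dots,a_{n-1}$ be non-negative numbers with $\sum_{i=k}^lx_i\ge\sum_{j=k}^{l-1}a_j$ for all $k<l$. If $f$ is convex and non-increasing on $\R_+$, then
\[
\sum_{i=1}^nf(x_i)\le f(0)+\sum_{j=1}^{n-1}\frac{f(0)+f(2a_j)}2.
\]
\end{lemma}
\begin{proof}
We share each $a_j$ between $x_j$ and $x_{j+1}$. Set $a_0^+=a_n^-=0$ and, for $1\le j<n$,
\[
a_j^+=(a_{j-1}^++a_j-x_j)_+,\qquad a_j^-=a_j-a_j^+.
\]
Then $a_j^+=\big(\max_{k\le j}\sum_{i=k}^j(a_i-x_i)\big)_+\le x_{j+1}$ by assumption. It follows that $a_j^-\ge0$ and $x_i\ge a_{i-1}^++a_i^-$. By convexity, $2f(x_i)\le f(2a_{i-1}^+)+f(2a_i^-)$ and $f(2a_j^-)+f(2a_j^+)\le f(0)+f(2a_j)$. Summing gives the result.
\end{proof}

\begin{proposition}\label{prop:length}
Fix $K,M\ge1$ and a small $\eta>0$. With probability tending to one, every path in $Q_K$ of duration $t\le M$ has length at most $(1+O(\eta))\bar vt+2$.
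\end{proposition}
\begin{proof}
By \eqref{eq:Lambda}, $\Lambda(1+\eta)\to0$. So we may assume that no edge in $Q_K$ of weight at most $M$ is longer than $1+\eta$. By Proposition~\ref{prop:volume}(b), up to an event of arbitrarily small probability we may also assume that all the paths in question are $(M,b)$-tame, for some fixed $b$. Passing to a subsequence, we suppose that $r(2\ep_N)$ converges. Its limit is at most $1$.

\emph{First case: $r(2\ep_N)\to1$.} Then $\bar v\ge(1-o(1))/\ep_N$, and $t_N=O(L)=o(c_N)$ by Lemma~\ref{lem:ell}(c) and (e). Choose $x_0$ so large that $\psi(x)=(1-\eta)G(x)\mathbf 1_{x>x_0}$ satisfies $\sum_zJ(z)e^{\psi(|z|)}\le1+\eta$. The box $Q_K$ contains $N^{1+o(1)}$ vertices. Apply \eqref{eq:meanfield} and Markov's inequality to each of them and to each integer value of $tt_N$. With probability tending to one, every path in $Q_K$ of duration $t\le M$ then satisfies
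\[
\sum_{e:\,c_N|e|>x_0}G(c_N|e|)\le(1+O(\eta))(tt_N+L).
\]
A tame path has $O(t_N)$ edges. By \eqref{eq:chord} with $x'=(1+\eta)c_N$, for which $G(x')\ge L$, its length is at most $(1+O(\eta))(t/\ep_N+1)+o(1)$, as required.

\emph{Second case: $r(2\ep_N)\le\lambda_*$ for a constant $\lambda_*\in(0,1)$.} Put $S_N=S(\lambda_*)$. Then $S_N\to\infty$, and $S_N\le S(r(2\ep_N))=o(L)$ by Lemma~\ref{lem:ell}. The function $x\mapsto S(e^{-x})$ is concave and increasing, and vanishes at $0$. Hence
\begin{equation}\label{eq:SN}
S(\lambda)\asymp S_N\qquad\text{for every fixed }\lambda\in(0,1).
\end{equation}
In particular $G(\lambda c_N)\ge L/2$ for fixed $\lambda$. By Lemmas~\ref{lem:tame} and~\ref{lem:ell}(c), the edges of length at most $\lambda\le2$ of a tame path contribute at most $C\sqrt{b\lambda}$ to its length. Fix $\lambda<1$ such that this is at most $\eta$, and call the edges longer than $\lambda$ \emph{marked}. The same bound with $2$ in place of $\lambda$ shows that a path has at most $n_0$ marked edges, for a constant $n_0$.

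Let $\lambda_1,\dots,\lambda_n$ be the lengths of the marked edges of a path, in order. Let $\bar\lambda_i\le1$ be the largest integer power of $1-\eta$ which is smaller than $\lambda_i$. Fix $\zeta>0$ with $n_0\zeta\bar v\le\eta$ for all $N$. Let $\bar u_j$ be the duration between the $j$-th and the $(j+1)$-th marked edges, rounded up to a positive multiple of $\zeta$. Set
\[
u_j=(1+\eta)\bar u_j,\qquad x_i=S((1-\eta)\bar\lambda_i),\qquad a_j=d\,\delta(u_j)_+.
\]
Consider a block of consecutive marked edges, with indices from $k$ to $l$. By the van den Berg--Kesten inequality, \eqref{eq:Lambda} and Proposition~\ref{prop:volume}(a), the probability that some path in $Q_K$ contains a block with prescribed rounded values is at most
\[
C\prod_{i=k}^l\Lambda(\bar\lambda_i)\prod_{j=k}^{l-1}V(\bar u_j)\le C\exp\Big(\sum_{i=k}^lS(\bar\lambda_i)-\sum_{j=k}^{l-1}a_j\Big).
\]
The number of possible values is bounded, and $x_i-S(\bar\lambda_i)\to\infty$. So, with probability tending to one, the hypothesis of Lemma~\ref{lem:split} holds for all paths at once. We apply the lemma to the convex non-increasing function $f(x)=c_N^{-1}G^{-1}((G(c_N)-x)_+)$, which inverts $S$. This gives
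\begin{equation}\label{eq:marked}
(1-\eta)^2\sum_{i=1}^n\lambda_i\le1+\sum_{j=1}^{n-1}\frac{1+f(2a_j)}2.
\end{equation}

We now bound one term of the last sum, writing $u=u_j\in[\zeta,C]$. The block of two edges gives $a_j\le x_j+x_{j+1}\le CS_N=o(L)$. Since $\delta(3\ep_N/4)\ge L/(4d)$, this forces $u\ge3\ep_N/4$. Thus Lemma~\ref{lem:ell}(b) applies to $2u$ and $4u$:
\[
S(r(2u))\le2a_j+C,\qquad S(r(4u))\le2d\,\delta(2u)+C.
\]
Recall that $xG'(x)\ge\sigma_N\to\infty$ for $x\ge\ell(3L/2)$. The first inequality therefore gives both $f(2a_j)\le(1+o(1))r(2u)$ and $\delta(2u)_+\le CS_N/\sigma_N$. The second one then gives $S(r(4u))\le o(S_N)$, so that $r(4u)\ge1-o(1)$ by \eqref{eq:SN}. As $2u\ge\ep_N$, the definition of $\bar v$ yields
\[
\bar v\ge\frac{r(2u)}{2u}+r(4u)\sum_{i\ge2}\frac1{2^iu}\ge(1-o(1))\,\frac{1+f(2a_j)}{2u}.
\]
Insert this in \eqref{eq:marked}, use $\sum_ju_j\le(1+\eta)(t+n_0\zeta)$, and add the unmarked edges. This proves the proposition.
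\end{proof}

\section{Paths in the case of polynomial tails}\label{sec:poly}

In this section we assume (P), so that $\Lambda(\lambda)\le C\lambda^{-\alpha}$. Let $h$ be the function from the proof of Lemma~\ref{lem:ell}. For $\ep\in[0,1]$ it satisfies
\begin{equation}\label{eq:hreg}
h((1+\ep)t)\ge(1-C\ep)h(t)\quad(t\ge0),\qquad h((1+\ep)t)\le(1-c\ep)h(t)\quad(t\ge\ep_N).
\end{equation}
The functions $h_\theta$ satisfy both bounds for all $t>0$. By \eqref{eq:deltah} and Proposition~\ref{prop:volume}(a), for every $\eta>0$ there is $t_0>0$ such that
\begin{equation}\label{eq:Vh}
|\delta(t)-h(t)|\le\eta h(t)/4\quad\text{and}\quad V(t)\le e^{-(1-\eta/4)d\,h(t)},\qquad0\le t\le t_0.
\end{equation}

\begin{lemma}\label{lem:tight}
\begin{enumerate}
\item[(a)] For every $K$ there are variables $Z_N$, with all moments bounded in $N$, such that $D_N(\xi,\xi')\le Z_N\big(\ep_N+\varphi_{\theta_N}(|\xi-\xi'|\wedge\frac12)\big)$ for all vertices $\xi,\xi'$ in $Q_K$.
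\item[(b)] For every $M$, the probability that some path from $Q_{K/2}$ of duration at most $M$ leaves $Q_K$ tends to $0$ as $N\to\infty$ and then $K\to\infty$.
\item[(c)] For every $K$ and $\lambda>0$, the probability that some path from $Q_K$ of duration at most $t$ has length more than $\lambda$ tends to $0$ as $N\to\infty$ and then $t\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the times $u_k=2^k\ep_N$ below a small constant $t_0$. Let $\mathcal N_0$ be the set of all vertices in $Q_K$. For $k\ge1$, let $\mathcal N_k$ be a maximal $e^{-2h(u_k)}$-separated subset of $\mathcal N_0$. Then $|\mathcal N_k|\le\exp(Cu_k^{-1/\Delta})$. Apply Proposition~\ref{prop:upper} with $n\ge1/\Delta$, and note that $1/L\le u_k^{1/\Delta}$. For $|\xi-\xi'|\le5e^{-2h(u_k)}$ we get
\[
\P\big(D_N(\xi,\xi')>Cu_k(1+x)\big)\le3\exp(-xu_k^{-1/\Delta}).
\]
Let $Z$ be the maximum of $D_N(\xi,\xi')/u_k$ over $k\ge1$ and such pairs in $\mathcal N_{k-1}\cup\mathcal N_k$. By a union bound, $Z$ has an exponential tail, uniformly in $N$. Given two vertices at distance at most $e^{-2h(u_k)}$, project them successively onto $\mathcal N_1,\dots,\mathcal N_k$. This shows that their passage time is at most $5Zu_k$, which proves (a) for small distances. Larger distances follow from the triangle inequality.

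(b) Take $t=(\log K)^{-2\Delta}$ and $\lambda=K^\gamma$ with $d/\alpha<\gamma<1$. Outside an event of probability at most $CK^d(M\lambda^{-\alpha}+r(2t)^{d/2}+1/N)$, no edge of weight at most $M$ touching $Q_K$ is longer than $\lambda$, and all paths in $Q_K$ of duration at most $t$ are $(t,b_0)$-tame. This probability vanishes in the stated limit. By Lemma~\ref{lem:tame}, such paths have length at most $\lambda+Cr(At)\le\lambda+1$. So a path of duration at most $M$, stopped on leaving $Q_K$, has length at most $(M/t+2)(2\lambda+1)<K/2$.

(c) We may assume $\lambda<1$. The probability that an edge of weight at most $t$ and length more than $\lambda/3$ touches $Q_{K+1}$ is $O(t)$. If there is no such edge and tameness holds, a path of duration at most $t$ stopped on leaving $Q_{K+1}$ has length at most $2\lambda/3+Cr(At)<\lambda$. In particular it does not leave $Q_{K+1}$.
\end{proof}

Fix a small $\eta>0$ and put $\bar r(t)=e^{-(1-\eta)h(t)}$. An edge of a path of duration $t$ is \emph{long} for this path if its length exceeds $\bar r(t)$. Given $t_1>0$, we define \emph{bad} paths by induction on the number of edges. A path is bad if its duration is at most $t_1$, or if it has a long edge whose removal leaves two subpaths of which at least one is bad. A bad path stays bad when its weights decrease.

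A path which is not bad can be cut repeatedly at long edges without producing a bad path. So it consists of subpaths of durations more than $t_1$ without long edges, separated by edges longer than $\bar r(t_1)$.

\begin{lemma}\label{lem:bad}
Let $U(t)$ be the mean mass of the set of endpoints of the bad paths from $o$ of duration at most $t$. There is $t_0>0$, depending on $\eta$, such that for every fixed $t_1\in(0,t_0)$ and large $N$,
\[
U(t_0)\le2e^{-\eta d\,h(t_1)/4}.
\]
\end{lemma}
\begin{proof}
Set $d'=(1-\eta/2)d$, $\zeta=e^{-\eta d\,h(t_1)/4}$ and $\Sigma=\sup_{t\le t_0}U(t)e^{d'h(t)}<\infty$. For $t\le t_1$, \eqref{eq:Vh} gives $U(t)e^{d'h(t)}\le V(t)e^{d'h(t)}\le\zeta$. By \eqref{eq:hreg}, we can fix $\ep>0$ with $(1-\eta)h((1-\ep)t)\le(1-\eta/2)h(t)$ for all $t$.

Let $t_1<t\le t_0$. A bad path of duration more than $\max(t_1,(1-\ep)t)$ has an edge longer than $\bar r((1-\ep)t)$ with a bad path on one side. By the van den Berg--Kesten inequality,
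\[
U(t)\le V(t_1)+U((1-\ep)t)+2\Lambda\big(\bar r((1-\ep)t)\big)\,(U*V)(t).
\]
The factor $\Lambda(\cdot)$ is at most $Ce^{(1-\eta/2)\alpha h(t)}$. By convexity of $h$,
\[
(U*V)(t)\le t\Sigma e^{-2d'h(t/2)}=t\Sigma e^{-(1-\eta/2)(d+\alpha)h(t)}.
\]
Hence $U(t)e^{d'h(t)}\le\zeta+\Sigma(e^{-c\ep h(t)}+Ct)\le\zeta+\Sigma/2$ if $t_0$ is small. So $\Sigma\le2\zeta$.
\end{proof}

\section{Proof of Theorems~\ref{th:convergence} and~\ref{th:main}}\label{sec:proofs}

We first give a criterion which bounds the speed in terms of a finite box. Let $\hat\mu_N=c_N\mu_N/t_N$ be the time constant in rescaled units. Call a path \emph{$(R,\nu)$-quick} if it stays within distance $2R$ of its starting point, its endpoints are at distance at least $R$, and its duration is less than $\nu$ times that distance. For a site $z$, let $E(z,R,\nu)$ be the event that such a path starts within distance $R$ of $z$.

\begin{lemma}\label{lem:renorm}
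Assume {\rm(I)}, or {\rm(P)} with $\alpha>d+1$. For all $\eta\in(0,1)$ and $\nu_*>0$ there are $p_*>0$ and $R_*$ such that, for all large $N$, the following holds. If $\P(E(0,R,\nu))\le p_*$ for some $R\ge R_*$ and $\nu\le\nu_*$, then $\hat\mu_N(e)\ge(1-\eta)\nu$ for every unit vector $e$.
\end{lemma}
\begin{proof}
By \eqref{eq:Lambda}, there is $\alpha_0>d+1$ with $\Lambda(\lambda)\le C\lambda^{-\alpha_0}$ for $\lambda\ge1$. Set $R_0=R$, $\nu_0=\nu$ and
\[
A_k=18\cdot2^k/\eta,\qquad R_k=A_kR_{k-1},\qquad\nu_k=(1-18/A_k)\nu_{k-1}.
\]
Then $\nu_k\ge(1-\eta)\nu$. Write $E_k(z)=E(z,R_k,\nu_k)$ and $p_k=\P(E_k(0))$. Cover the ball $B(0,3R_k)$ by $CA_k^d$ balls $B(z_i,R_{k-1})$ centred at sites. We claim that $E_k(0)$ fails under the following two conditions:
\begin{itemize}
\item no edge in $B(0,3R_k)$ of weight at most $2\nu R_k$ is longer than $R_{k-1}$;
\item $E_{k-1}(z_i)$ and $E_{k-1}(z_j)$ do not both hold when $|z_i-z_j|>6R_{k-1}$.
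\end{itemize}
Indeed, the $(R_{k-1},\nu_{k-1})$-quick paths starting in $B(0,3R_k)$ then all start in one ball of radius $7R_{k-1}$. Take a path realising $E_k(0)$, with endpoints at distance $x\ge R_k$. Delete its part between the first and last visits to that ball, together with the adjacent edges. At most two subpaths remain, with total displacement at least $x-16R_{k-1}$. Cut each of them whenever it gets to distance at least $R_{k-1}$ from the previous cut. None of the complete pieces is quick. So the duration is at least $\nu_{k-1}(x-18R_{k-1})\ge\nu_kx$, a contradiction.

The two events in the second condition are independent. Hence, for a constant $C_3\ge1$,
\[
p_k\le C_3A_k^{2d}p_{k-1}^2+CA_k^{d+1}R_{k-1}^{d+1-\alpha_0}.
\]
Put $\bar p_k=1/(2C_3A_{k+2}^{2d})$, so that $C_3A_k^{2d}\bar p_{k-1}^2=\bar p_k/2$. As $R_k/R$ grows faster than exponentially, the last term above is at most $\bar p_k/2$ for all $k\ge1$ if $R$ is large. With $p_*=\bar p_0$ we get $p_k\le\bar p_k\to0$.

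Finally, suppose that a path from $o$ reaches distance $R_k$ in time less than $\nu_kR_k$. Then either $E_k(0)$ holds, or an edge longer than $R_k$ with weight at most $\nu R_k$ touches $B(0,R_k)$. Both probabilities tend to $0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convergence}]
Every $\theta$ is a limit point of $(\theta_N)$. Let $\theta_N\to\theta$. By Lemma~\ref{lem:tight}(a) and (c), the sequence $(D_N)$ is tight, its limit points are continuous metrics, and the choice of a vertex within a site does not affect the limit. The rescaled rate of an edge between distinct points $x$ and $y$ is equivalent to $m_N^2|x-y|^{-d-\alpha}$. So the point process $\Pc_N$ of rescaled edges converges in law to $\Pc$, vaguely on $\{x\ne y\}\times\R_+$. Let $(D,\Pc)$ be a limit point of $(D_N,\Pc_N)$. It suffices to show that $D=D_\theta$ almost surely.

\emph{Upper bound.} We first show that almost surely, for every $K$,
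\begin{equation}\label{eq:modulus}
\lim_{\lambda\to0}\ \sup\Big\{\frac{D(x,y)}{\varphi_\theta(|x-y|)}:x,y\in Q_K,\ 0<|x-y|\le\lambda\Big\}\le1.
\end{equation}
By Lemma~\ref{lem:tight}(a), the supremum for $\lambda=1/2$ is a finite variable $Z$. Apply Proposition~\ref{prop:upper} with $n>1/\Delta$. For small $t$ and $|x-y|\le e^{-(1+\eta)h_\theta(t)}$, it gives
\[
\P\big(D(x,y)>(1+7\eta)t\big)\le2\exp(-t^{-n}).
\]
Fix $m\ge2$. A grid of mesh $e^{-mh_\theta(t)}$ in $Q_K$ has at most $\exp(Ct^{-1/\Delta})$ points. By the Borel--Cantelli lemma, for all small $t$ of the form $(1+\eta)^{-j}$, all such pairs of grid points satisfy $D(x,y)\le(1+7\eta)t$. Given nearby points $x\ne y$, take the smallest such $t$ with $|x-y|\le e^{-(1+2\eta)h_\theta(t)}$, and move $x$ and $y$ to the grid. By \eqref{eq:hreg}, the limit in \eqref{eq:modulus} is at most $1+O(\eta)+CZm^{-\Delta}$, with $C$ independent of $m$. Letting $m\to\infty$ and $\eta\to0$ proves \eqref{eq:modulus}.

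The $D$-distance between the endpoints of an edge of $\Pc$ is at most its weight. With \eqref{eq:modulus} and the triangle inequality, this gives $D\le\lim_{\lambda\to0}D_\theta^{K,\lambda}$ on $Q_K^2$. Hence $D\le D_\theta$.

\emph{Lower bound.} Fix $K_0$ and $\zeta>0$. We call an event \emph{likely} if its probability is at least $1-\zeta$ for large $N$. By Lemma~\ref{lem:tight}, we can choose $M$, $K$ and $K'$ so that the following is likely: the geodesics between vertices of $Q_{K_0}$ have duration at most $M$ and stay in $Q_K$, and the paths from $Q_K$ of duration at most $1$ stay in $Q_{K'}$. Now fix small $\eta,\lambda>0$, and make the following choices in order.
\begin{enumerate}
\item Choose $t_0\le1$ small enough for \eqref{eq:Vh} and Lemma~\ref{lem:bad}, with $e^{-(1-2\eta)h(t_0)}\le\lambda$. By Proposition~\ref{prop:volume}(b), we can also arrange that, for any fixed $t_1$, it is likely that for every $t=2^{-j}t_0\ge t_1$, $j\ge0$, all paths in $Q_{K'}$ of duration at most $t$ are $(t,b_0)$-tame.
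\item Put $n_0=8M/t_0+1$ and $\eta'=\min(t_0/4,\eta/n_0)$. Partition $Q_K$ into equal cubes of diameter $\lambda'\le\lambda$, so small that $\varphi_{\theta_N}(\lambda')\le\eta'$ and that, likely, $D_N(\xi,\xi')\le\eta'$ for all $\xi,\xi'\in Q_K$ with $|\xi-\xi'|\le\lambda'$. Pick in each cube a uniformly random vertex, independently of everything else, and call it the \emph{hub} of the cube.
\item By Lemma~\ref{lem:bad}, choose $t_1$ so small that, likely, no two distinct hubs are joined by a bad path of duration at most $t_0$.
\end{enumerate}

Suppose that the four likely events hold, and take a geodesic between vertices $\xi,\xi'$ of $Q_{K_0}$. Its edges of weight more than $t_0/4$ are longer than $\lambda'$, by choice 2. We keep these edges, and cut the rest of the geodesic into at most $n_0$ pieces of duration at most $t_0/2$. We replace each piece by a step to the hub of its first cube, a geodesic to the hub of its last cube, and a step to its endpoint. This adds at most $4\eta'$ to the cost of each piece.

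A non-trivial geodesic between hubs obtained in this way has duration at most $t_0$, so it is not bad. It therefore consists of subpaths without long edges, of durations $u\in(t_1,t_0]$, separated by edges longer than $\bar r(t_1)$. Such a subpath is $(t,b_0)$-tame for some $t\in[u,2u)$. By Lemma~\ref{lem:tame}, Lemma~\ref{lem:ell}(c) and $r(u)\le\bar r(u)$, its length is at most $C\bar r(u)$. If $t_0$ was chosen small enough, this is at most $e^{-(1-2\eta)h(u)}\le\lambda$. We replace the subpath by a single step, which costs at most $(1+O(\eta))u$ by \eqref{eq:hreg}.

We have built an itinerary for $\Pc_N$ in $Q_{K'}$, with steps of length at most $\lambda$ and cost at most $(1+O(\eta))(D_N(\xi,\xi')+4\eta)$. Uniformly in $N$, its number of moves and its weights are bounded, and the lengths of its edges are bounded below. So we may pass to the limit, using Skorokhod's representation and compactness. With probability at least $1-4\zeta$, we obtain $D_\theta^{K',\lambda}\le(1+O(\eta))(D+4\eta)$ on $Q_{K_0-1}^2$. Since $K'$ does not depend on $\lambda$ or $\eta$, we can let $\lambda\to0$ and then $\eta\to0$. Finally, letting $\zeta\to0$ and $K_0\to\infty$ gives $D_\theta\le D$.

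\emph{Distinct laws.} By \eqref{eq:modulus} on one side, and \eqref{eq:Vh} and Fatou's lemma on the other, the volume of $\{x:D_\theta(0,x)<t\}$ is $\exp(-(d+o(1))h_\theta(t))$ in probability as $t\to0$. For $\theta\ne\theta'$, the ratio $h_\theta/h_{\theta'}$ is invariant under $t\mapsto2t$ and is not identically $1$. So the laws differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Case (I).} Apply Lemma~\ref{lem:renorm} with $\nu_*=1$, a fixed $R\ge\max(R_*,2/\eta)$ and $\nu=(1-C_4\eta)/\bar v$. If $C_4$, which does not depend on $\eta$, is large enough, Proposition~\ref{prop:length} with $K=3R$ and $M=2R$ shows that $\P(E(0,R,\nu))\to0$. Hence $\mu_N$ is a norm and $v_N(e)\le(1+O(\eta))\bar v_N$ for all $e$.

For the converse, fix $\lambda\in(0,1/4)$. Let $t\in[\ep_N,2\ep_N]$ attain the supremum defining $\bar v$ up to $o(1)$. Let $u$ be the first of the times $2^jt$, $j\ge0$, with $r(u)\ge\lambda$. By Lemma~\ref{lem:ell}(c) and (e), we have $c\sqrt\lambda\le u\le2$. The earlier times $u'$ satisfy $r(u')\le\min(\lambda,Cu'^2)$, so they contribute at most $C\sqrt\lambda$ to the series. The later times contribute at most $(1+o(1))/u$. Thus
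\begin{equation}\label{eq:twoterms}
\bar v\le\frac{1+r(u)}u+C\sqrt\lambda+o(1),
\end{equation}
with $C$ independent of $\lambda$.

Split the rates into two layers with fractions $\eta$ and $1-\eta$. Take the lightest edge of the first layer between the balls of radius $\eta\lambda/2$ centred at $(1-2\eta)r(u)e$ and at $(1-2\eta)(1+r(u))e$. The mutual distances are at most $1-\eta$, so by \eqref{eq:rate} its mean weight is $o(1)$. Its endpoint in the first ball is within distance $(1-\eta)r(u)$ of $o$. By Proposition~\ref{prop:upper} with $n=2$, the second layer joins $o$ to this endpoint in mean time at most $(1+O(\eta))u$.

So the particle system advances by $(1-3\eta)(1+r(u))$ in direction $e$ in mean time at most $(1+O(\eta))u$. By the strong Markov property and monotonicity, we can start afresh from the first particle that achieves this. By the law of large numbers and \eqref{eq:twoterms}, the support function of the compact convex set $\{\hat\mu_N\le1\}$ is at least $(1-O(\eta))(\bar v-C\sqrt\lambda)$ in every direction. The set therefore contains the ball of that radius. Since $\bar v\ge1$ and $\eta,\lambda$ are arbitrary, this proves the first case.

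\emph{Case (P).} The metric $D_\theta$ is a function of $\Pc$ which commutes with translations and rotations. So it is stationary, ergodic and isotropic. By Lemma~\ref{lem:tight}(a), the $D_\theta$-diameter of a unit cube has finite moments. The shape theorem then gives a constant $\mu_\theta<\infty$ with $D_\theta(0,x)=\mu_\theta|x|+o(|x|)$ almost surely. As $\theta'\to\theta$, the ratio $\varphi_{\theta'}/\varphi_\theta$ tends to $1$ uniformly, and so does $D_{\theta'}/D_\theta$. Hence $\mu_\theta$ is continuous in $\theta$. It remains to show that $\mu_\theta>0$, and that $\hat\mu_N(e)\to\mu_\theta$ when $\theta_N\to\theta$. Uniformity in $e$ is then automatic for seminorms.

By subadditivity, Theorem~\ref{th:convergence} and the uniform integrability provided by Lemma~\ref{lem:tight}(a), we have $\limsup\hat\mu_N(e)\le\E D_\theta(0,Re)/R$ for every $R$. Hence $\limsup\hat\mu_N(e)\le\mu_\theta$.

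Since $D_\theta$ is a continuous metric, it is almost surely bounded below on compact sets of pairs of distinct points. So for $R=R_*$ and small $\nu>0$ we have $\limsup\P(E(0,R,\nu))<p_*$. Lemma~\ref{lem:renorm} gives $\liminf\hat\mu_N(e)>0$, whence $\mu_\theta>0$.

Finally, apply the shape theorem around each point of an $\eta R$-net of $B(0,3R)$, and use the triangle inequality. This shows that
\[
R^{-1}\sup_{x,y\in B(0,3R)}\big|D_\theta(x,y)-\mu_\theta|x-y|\big|\to0\quad\text{in probability as }R\to\infty.
\]
So for any $\nu<\mu_\theta$ and large $R$, Theorem~\ref{th:convergence} gives $\limsup\P(E(0,R,\nu))<p_*$. By Lemma~\ref{lem:renorm}, $\liminf\hat\mu_N(e)\ge\mu_\theta$. The theorem follows with $\rho(\theta)=1/\mu_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Write $\tau=(1+u)L$ with $u\in[0,1]$, so that $G(\ell(\tau))=uL+O(\log L)$. We compute the terms of \eqref{eq:vbar} for fixed $j$. This suffices, because \eqref{eq:g} controls the tail of the series as soon as two consecutive lengths are equivalent.

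For stretched exponential tails, $\ell(\tau)=(u^{1/\gamma}+o(1))L^{1/\gamma}$ and $\ell(2^j\tau)\sim L^{1/\gamma}$ for $j\ge1$. The series is equivalent to $L^{1/\gamma-1}(1+u^{1/\gamma})/(1+u)$, which is largest at $u=0$.

In the second example, set $z_j=y_N-\log\ell(2^j\tau)$. Then $z_0=(1-u^{1/p}+o(1))y_N$. For $j\ge1$ we have $\log\ell(2^j\tau)\sim y_N$, and \eqref{eq:ell} gives $(p+o(1))y_N^{p-1}z_j=2dz_{j-1}+O(\log L)$. Hence, uniformly in $u$,
\[
z_j=(2d/p)^j\,y_N^{1-j(p-1)}\big(1-u^{1/p}+o(1)\big)+o(1).
\]
Let $u\le1-\eta$. Then $\ell(2^j\tau)/e^{y_N}$ tends to $0$ if $j(p-1)<1$, to $1$ if $j(p-1)>1$, and to $\exp(-(2d/p)^j(1-u^{1/p}))$ if $j(p-1)=1$. For $u\ge1-\eta$, the monotonicity of $\ell$ shows that the series is at most $1+\eta$ times its value at $u=0$. Summing over $j$ and maximising over $u$ gives the result.
\end{proof}

\begin{remark}\label{rem:rules}
Assume (I), and change the selection rule as follows. A child arriving at a site with $i<N$ particles is kept with a probability which depends on $i$ and lies between $1-i/N$ and $1$. It is removed if $i=N$. By the basic coupling, the occupation numbers dominate those of our system. For every integer $m\ge2$, they are dominated by those of our system with $mN$ places per site, run faster by a factor $m/(m-1)$.

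Moreover, $\bar v_{mN}\sim\bar v_N$. Indeed, replace $L$ by $L+\log m$ and keep $u=\tau/L-1$ fixed. Then $G(\ell(\tau))$ changes by $O(1)$. So $\log\ell(\tau)$ changes by $O(1)$, and by $o(1)$ when $\ell(\tau)\to\infty$. By induction in \eqref{eq:ell}, $\log\ell(2^j\tau)$ changes by $O(1/\sigma_N)$ uniformly in $j\ge1$.

Since $m$ is arbitrary, the following holds for any such rule, any $\eta>0$ and large $N$. Almost surely, at all large times $\tau$, in the original units, all sites within distance $(1-\eta)\bar v_N\tau$ of the origin are full and all sites beyond distance $(1+\eta)\bar v_N\tau$ are empty.
\end{remark}

\end{document}
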